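\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \area {\text{\rm Area}}
\def \length {\text{\rm Length}}
\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \cG {\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the rigidity \\ of planar nets in Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eilat and Klartag proved that a complete, connected Riemannian surface containing an isometric copy of a net in $\RR^2$ is isometric to the Euclidean plane. We give a short, self-contained proof, in the full generality of their quasi-nets. A geodesic quadrilateral rules out conjugate points, Crofton's formula bounds the area of large discs, and a logarithmic test function in the second variation formula shows that the curvature vanishes.
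\end{abstract}

\section{Introduction}

One expects the distances between the points of a net to determine a Riemannian metric only up to an error that depends on the mesh. Eilat and Klartag \cite{EK} discovered that when these distances are those of a planar net, however coarse, they determine the metric exactly. The purpose of this note is to give a short proof of their theorem.

\medskip A {\it net} in $\RR^n$ is a discrete set $L$ that meets every ball of some fixed radius. An {\it isometric embedding} of a set $L \subseteq \RR^n$ in a Riemannian manifold $M$, with distance function $d$, is a map $\iota: L \to M$ such that $d(\iota(a), \iota(b)) = |a-b|$ for all $a,b \in L$.

\begin{theorem}[Eilat and Klartag]
A complete, connected Riemannian surface in which some net in $\RR^2$ embeds isometrically is isometric to the Euclidean plane.
\label{thm_net}
\end{theorem}

The theorem is proved in \cite{EK} for a wider class of sets, which includes almost every sample of a homogeneous Poisson process. For $n \geq 2$ and $L \subseteq \RR^n$, the relevant {\it quasi-net} conditions are the following.
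\begin{enumerate}
\item[(QN1)] For some non-decreasing $\vphi: (0,\infty) \to (0,\infty)$ with $\vphi(t) = o(\sqrt{t})$ as $t \to \infty$, the set $L$ meets every isometric image of $\{ (t,y) \in \RR \times \RR^{n-1} \, ; \, t > 0, \ |y| \leq \vphi(t) \}$.
\item[(QN2)] Every sector $\{ x_0 + t \theta \, ; \, t > 0, \ \theta \in U \}$, with $x_0 \in \RR^n$ and $U \subseteq S^{n-1}$ non-empty, open and connected, contains a sequence of points $p_m \in L$ with $|p_m| \to \infty$ and $|p_{m+1}| / |p_m| \to 1$.
\end{enumerate}
A net satisfies both conditions, the first with a constant $\vphi$. Theorem \ref{thm_net} is therefore contained in the first of the next two theorems, both of which are due to Eilat and Klartag and are proved in full below.

\begin{theorem}
If a set $L \subseteq \RR^2$ satisfying (QN1) and (QN2) embeds isometrically in a complete, connected Riemannian surface $M$, then $M$ is isometric to the Euclidean plane.
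\label{thm_main}
\end{theorem}

\begin{theorem}
If a set $L \subseteq \RR^n$ satisfying (QN1) embeds isometrically in a complete, connected, $n$-dimensional Riemannian manifold $M$, then $M$ is diffeomorphic to $\RR^n$.
\label{thm_diffeo}
\end{theorem}

As in \cite{EK}, we show that $M$ has no conjugate points, then that its area growth is at most Euclidean, and finally that it is flat. Each of the three steps is done by a shorter argument.

\medskip In the first step, \cite{EK} studies foliations by geodesics, the order of directions at infinity and the large-scale geometry of $M$, in order to show that there is only one Busemann function in each direction. We replace this by two applications of the triangle inequality in a quadrilateral (Proposition \ref{prop_tight}). In the second step, \cite{EK} proves a continuity theorem for area by taking weak limits of Liouville measures. Only an upper bound is needed, and it follows by counting the geodesics that cross a polygon (Proposition \ref{prop_area}). In the third step, \cite{EK} quotes the area growth theorem of Bangert and Emmerich \cite{BE}, which rests on Hopf's solution of the Riccati equation and on the analysis of a differential inequality. We prove the case that is needed with one explicit test function (Proposition \ref{prop_flat}).

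\medskip Several ingredients are borrowed. Section \ref{sec_lines} condenses ideas of \cite{EK}: narrow sequences, Lipschitz extensions of linear functions, their transport lines, and an odd map between spheres. The monotonicity of the deficit in the triangle inequality is used in \cite[Section 5]{EK}, and in essentially our form by Eilat \cite{E}, who ruled out conjugate points for nets in every dimension by mapping a triangulation of $\RR^n$ onto $M$. The estimate in Lemma \ref{lem_large}(i) and the idea of controlling area by the formulae of Santal\'o and Crofton also come from \cite{EK}. Averaging over the unit tangent bundle goes back to Hopf \cite{H} and Green \cite{G}. Radial test functions for operators involving the Gaussian curvature are a familiar tool in the theory of stable minimal surfaces, where the curvature term has the opposite sign; see Pogorelov \cite{P}, Colding and Minicozzi \cite{CM}, and B\'erard and Castillon \cite{BC}. A related recent result is the theorem of Chen and Ge \cite{CG} that a Riemannian plane satisfying the parallel postulate is flat. Its proof constructs an asymptotic cone and again concludes by \cite{BE}.

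\medskip No result from these papers is assumed below. We use basic Riemannian geometry \cite{CE}, Borsuk's theorem that a continuous odd map from a sphere to itself has odd degree \cite[Proposition 2B.6]{Ha}, and the two formulae of integral geometry stated in Section \ref{sec_area}. Riemannian metrics are of class $C^2$ and geodesics have unit speed. A {\it line} in $M$ is a minimizing geodesic defined on all of $\RR$, and a {\it ray} is a minimizing geodesic defined on $[0,\infty)$. The unit sphere in $T_x M$ is denoted by $S_x M$.

\section{Transport lines}
\label{sec_lines}

In this section $M$ and $L$ are as in Theorem \ref{thm_diffeo}. Both quasi-net conditions are invariant under translations, so we assume that $0 \in L$. We identify $L$ with its image in $M$, and write
$$ r(x) = d(0,x) \qquad \text{and} \qquad D(R) = \{ x \in M \, ; \, r(x) < R \}. $$

\begin{lemma}
For every $v \in S^{n-1}$ there are points $q_m = q_m(v) \in L$ with $|q_m| \to \infty$ such that
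\begin{equation}
|q_m - a| - \langle q_m - a, v \rangle \xrightarrow{m \to \infty} 0 \qquad \text{for all} \ a \in \RR^n.
\label{eq_narrow}
\end{equation}
In particular, $q_m / |q_m| \to v$ and $|q_m| - |q_m - a| \to \langle a, v \rangle$.
\label{lem_narrow}
\end{lemma}

\begin{proof}
Apply (QN1) to an isometry that takes the positive $t$-axis to $\{ t v \, ; \, t > m \}$. This gives a point $q_m = t_m v + w_m \in L$ with $t_m > m$, $w_m \perp v$ and $|w_m| \leq \vphi(t_m - m) \leq \vphi(t_m)$. Since $\sqrt{s^2 + u^2} - s \leq u^2 / (2s)$ for $s > 0$, the non-negative quantity in (\ref{eq_narrow}) is at most $(\vphi(t_m) + |a|)^2 / (2 t_m - 2|a|)$ for large $m$, and this tends to zero.
\end{proof}

Fix such a sequence for each $v$. Given $v$, put $q_m = q_m(v)$ and $p_m = q_m(-v)$, and define the {\it excess}
$$ e_m(x) = d(p_m, x) + d(x, q_m) - \langle q_m - p_m, v \rangle \qquad \qquad (x \in M). $$

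\begin{definition}
A point $x \in M$ is tight if $e_m(x) \to 0$ for every $v \in S^{n-1}$.
\end{definition}

Adding (\ref{eq_narrow}) for $v$ and for $-v$, we see that {\it every point of $L$ is tight}.

\medskip Following \cite{EK}, let $\partial_v M$ be the set of $1$-Lipschitz functions $B: M \to \RR$ with $B(a) = \langle a, v \rangle$ for all $a \in L$. It is non-empty, since it contains $x \mapsto \inf_{a \in L} [\langle a, v \rangle + d(a,x)]$. A {\it transport line} of $B$ is a $1$-Lipschitz curve $\gamma: \RR \to M$ such that $B(\gamma(t)) = B(\gamma(0)) + t$ for all $t$. Such a curve satisfies $d(\gamma(s), \gamma(t)) = |s-t|$, so it is a line.

\begin{proposition}
Let $x \in M$ be tight. Then there is a continuous odd map $h: S^{n-1} \to S_x M$ such that $t \mapsto \exp_x(t h(v))$ is a transport line of every $B \in \partial_v M$. The map $h$ is onto, and hence all geodesics through $x$ are lines.
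\label{prop_lines}
\end{proposition}

\begin{proof}
Fix $v$. Let $\gamma_m$ be a unit-speed curve made of a minimizing segment from $p_m$ to $x = \gamma_m(0)$ followed by a minimizing segment from $x$ to $q_m$. Both lengths tend to infinity, so a subsequence converges locally uniformly to a $1$-Lipschitz curve $\gamma: \RR \to M$. For any $B \in \partial_v M$, the function $t - B(\gamma_m(t))$ is non-decreasing, and its total increment is $e_m(x)$, which tends to zero. Thus $\gamma$ is a transport line of every $B \in \partial_v M$. Set $h(v) = \dot{\gamma}(0)$.

\medskip Suppose that $\eta$ is a transport line of some $B \in \partial_v M$, with $\eta(0) = x$. The curve that equals $\gamma$ for $t \leq 0$ and $\eta$ for $t \geq 0$ is again a transport line of $B$. It therefore has no corner, and
\begin{equation}
\dot{\eta}(0) = h(v).
\label{eq_unique}
\end{equation}
Since $t \mapsto \gamma(-t)$ is a transport line of $-B \in \partial_{-v} M$, it follows that $h$ is odd.

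\medskip For continuity, it suffices to show that if $v_k \to v$ and $h(v_k) \to \xi$, then $\xi = h(v)$. Choose $B_k \in \partial_{v_k} M$. These functions vanish at $0$, so by the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to some $B \in \partial_v M$. Passing to the limit in $B_k(\exp_x(t h(v_k))) = B_k(x) + t$ shows that $\exp_x(t \xi)$ is a transport line of $B$, and (\ref{eq_unique}) gives $\xi = h(v)$. Finally, $h$ has odd degree by Borsuk's theorem, so it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_diffeo}]
The point $0 \in L$ is tight, so all geodesics through it are lines. Its cut locus is therefore empty, and $\exp_0: T_0 M \to M$ is a diffeomorphism.
\end{proof}

\section{No conjugate points}

From now on $n = 2$. We speak of winding numbers in $M$ by identifying $M$ with the plane $T_0 M$ via $\exp_0$. The following lemma contains all of the planar topology that we need.

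\begin{lemma}
Let $P$ be a closed polygon in $\RR^2 \setminus \{ 0 \}$, with vertices in $L$, that winds once around the origin. Let $\Gamma$ be the polygon in $M$ obtained by replacing each edge with the minimizing segment between its endpoints, and set
$$ \rho = \min \left \{ \frac{|a| + |b| - |a-b|}{2} \, ; \, ab \text{ is an edge of } P \right \} > 0. $$
Then $\Gamma$ is disjoint from $D(\rho)$, and every ray that starts in $D(\rho)$ meets $\Gamma$.
\label{lem_polygon}
\end{lemma}

\begin{proof}
If $y$ lies on the edge $ab$ of $\Gamma$, then $2 r(y) \geq |a| - d(a,y) + |b| - d(y,b) \geq 2 \rho$. This is the first assertion. The second follows once we know that $\Gamma$ has a non-zero winding number around $0$, for then the connected set $D(\rho)$ lies in a bounded component of $M \setminus \Gamma$.

\medskip Let $h$ be the map of Proposition \ref{prop_lines} at the point $0$, and define a continuous surjection $E: \RR^2 \to M$ by $E(tv) = \exp_0(t h(v))$ for $t \geq 0$ and $v \in S^1$. If $E(tv) = a \in L$, then $t = r(a) = |a|$, and also $t = B(a) = \langle a, v \rangle$ for $B \in \partial_v M$. Hence $tv = a$. Thus
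\begin{equation}
E^{-1}(a) = \{ a \} \qquad \text{for all} \ a \in L.
\label{eq_fiber}
\end{equation}
The loop $E(P)$ has winding number $\pm \deg h$ around $0$, which is odd. It remains to show that for each edge $ab$ of $P$, its image under $E$ is homotopic in $M \setminus \{ 0 \}$, with fixed endpoints, to the edge $ab$ of $\Gamma$. We check that both paths avoid the ray $\Lambda = \{ E(-ta) \, ; \, t \geq 0 \}$, whose complement is a slit plane and hence is simply connected.

\medskip If a point $y$ of the edge of $\Gamma$ were in $\Lambda$, then $a, 0, y$ would lie in this order on a line, and $|a-b| = |a| + r(y) + d(y,b) \geq |a| + |b|$, contrary to $\rho > 0$. If a point $z$ of the edge of $P$ satisfied $E(z) \in \Lambda$, then $h(-z/|z|) = h(a/|a|)$, as $h$ is odd. By (\ref{eq_fiber}) this gives $-z/|z| = a/|a|$, so the edge would pass through the origin, again a contradiction.
\end{proof}

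\begin{proposition}
Every point of $M$ is tight. Consequently, all geodesics in $M$ are lines.
\label{prop_tight}
\end{proposition}

\begin{proof}
Fix $x \in M$ and $v \in S^1$. By the triangle inequality,
\begin{equation}
e_m \text{ is non-decreasing along any minimizing geodesic that starts at } p_m \text{ or at } q_m.
\label{eq_monotone}
\end{equation}
Applying Lemma \ref{lem_narrow} to the two unit vectors orthogonal to $v$, choose $a, b \in L$ on opposite sides of $\RR v$ with
$$ |a| - |\langle a, v \rangle| > 2 r(x) \qquad \text{and} \qquad |b| - |\langle b, v \rangle| > 2 r(x). $$
Since $p_m / |p_m| \to -v$ and $q_m / |q_m| \to v$, for large $m$ the quadrilateral with vertices $p_m, a, q_m, b$ avoids the origin and winds once around it. Let $\Gamma_m$ and $\rho_m$ be associated with it as in Lemma \ref{lem_polygon}. By Lemma \ref{lem_narrow},
$$ 2 \rho_m \xrightarrow{m \to \infty} \min \{ |a| - |\langle a, v \rangle|, \ |b| - |\langle b, v \rangle| \}, $$
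so that $x \in D(\rho_m)$ for large $m$.

\medskip As $p_m$ is tight, the minimizing segment from $p_m$ to $x$ extends to a line. By Lemma \ref{lem_polygon}, this line meets $\Gamma_m$ at a point $y$ beyond $x$. The point $y$ in turn lies on a minimizing segment from $p_m$ or $q_m$ to $a$ or $b$. Using (\ref{eq_monotone}) twice,
$$ 0 \leq e_m(x) \leq e_m(y) \leq \max \{ e_m(a), e_m(b) \} \xrightarrow{m \to \infty} 0, $$
because $a$ and $b$ are tight. Hence $x$ is tight, and Proposition \ref{prop_lines} applies at $x$.
\end{proof}

\section{The area of large discs}
\label{sec_area}

We now assume (QN2) as well. Since all geodesics are lines, the orbit space of the geodesic flow is the space $\cG$ of oriented lines in $M$. It carries the Liouville measure $\sigma$, for which we recall two classical formulae \cite[Chapter 19]{S}. Santal\'o's formula states that for a bounded, compactly supported Borel function $F$ on the unit tangent bundle,
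\begin{equation}
\int_M \int_{S_x M} F(\xi) \, d\xi \, dA(x) = \int_{\cG} \int_{\RR} F(\dot{\gamma}(t)) \, dt \, d\sigma(\gamma),
\label{eq_santalo}
\end{equation}
where $dA$ is the area measure and $d\xi$ has total mass $2\pi$. Crofton's formula states that for a geodesic segment $I$,
\begin{equation}
\int_{\cG} \# (\gamma \cap I) \, d\sigma(\gamma) = 4 \, \length(I).
\label{eq_crofton}
\end{equation}

\begin{lemma}
As $R \to \infty$,
\begin{enumerate}
\item[(i)] $\sup \{ d(x, L) \, ; \, r(x) \leq R \} = o(R)$,
\item[(ii)] $\sigma \{ \gamma \in \cG \, ; \, d(0, \gamma) \leq R \} \leq 4 \pi R + o(R)$.
\end{enumerate}
\label{lem_large}
\end{lemma}

\begin{proof}
For each $u \in S^1$, the Euclidean distance from $Ru$ to $L$ is $o(R)$. Indeed, apply (QN2) to the sector $\{ z \neq 0 \, ; \, |z/|z| - u| < \delta \}$, with $\delta > 0$ arbitrary. The first term of the resulting sequence whose norm is at least $R$ has norm $R + o(R)$, so it lies within $\delta R + o(R)$ of $Ru$.

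\medskip Fix an integer $k \geq 4$ and put $\eps = \pi / k$. Dilate by $R$ a fixed regular $k$-gon inscribed in $S^1$, and move each vertex by $o(R)$ to a point of $L$. For large $R$ we obtain a polygon $P$ as in Lemma \ref{lem_polygon}. Its vertices have norm $R + o(R)$ and its edges have length $2 R \sin \eps + o(R)$. Since $\sin \eps < \eps$, for all large $R$ we have $\rho > (1 - \eps) R$ and $\length(\Gamma) \leq 2 \pi R$, and every $y \in \Gamma$ satisfies
$$ d(y, L) \leq \eps R \qquad \text{and} \qquad |r(y) - R| \leq \eps R. $$
If $r(x) = R$, then the ray from $0$ through $x$ meets $\Gamma$ at a point $y$, and $d(x,y) = |r(y) - R|$. Thus $d(x, L) \leq 2 \eps r(x)$ whenever $r(x)$ is large, which proves (i) as $\eps$ is arbitrarily small.

\medskip A line that meets $D(\rho)$ meets $\Gamma$ at least twice, once in each direction. Summing (\ref{eq_crofton}) over the edges of $\Gamma$ gives
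$$ 2 \, \sigma \{ \gamma \, ; \, d(0,\gamma) \leq (1 - \eps) R \} \leq 4 \, \length(\Gamma) \leq 8 \pi R, $$
and (ii) follows.
\end{proof}

\begin{proposition}
$\area(D(R)) \leq \pi R^2 + o(R^2)$ as $R \to \infty$.
\label{prop_area}
\end{proposition}

\begin{proof}
Write $\ell(\gamma) \leq 2R$ for the length of $\gamma \cap D(R)$. All error terms below are uniform in $\gamma \in \cG$ and in $s \in [0, 2R]$. Suppose that $\ell(\gamma) > s$. Choose $x, y \in \gamma \cap D(R)$ with $d(x,y) > s$, and let $z \in \gamma$ be their midpoint, so that $r(z) < 2R$. By Lemma \ref{lem_large}(i) there are $x', y', z' \in L$ within distance $o(R)$ of $x, y, z$ respectively. For $c = (x' + y')/2 \in \RR^2$, the parallelogram law gives
\begin{align*}
|z' - c|^2 & = \tfrac{1}{2} |z' - x'|^2 + \tfrac{1}{2} |z' - y'|^2 - \tfrac{1}{4} |x' - y'|^2 = o(R^2), \\
|c|^2 & = \tfrac{1}{2} |x'|^2 + \tfrac{1}{2} |y'|^2 - \tfrac{1}{4} |x' - y'|^2 \leq R^2 - s^2/4 + o(R^2).
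\end{align*}
Hence $d(0,\gamma) \leq |z'| + o(R) \leq \sqrt{R^2 - s^2/4} + o(R)$. By (\ref{eq_santalo}) and Lemma \ref{lem_large}(ii),
\begin{align*}
2 \pi \, \area(D(R)) = \int_{\cG} \ell \, d\sigma & = \int_0^{2R} \sigma \{ \ell > s \} \, ds \\
& \leq 4 \pi \int_0^{2R} \sqrt{R^2 - s^2/4} \, ds + o(R^2) = 2 \pi^2 R^2 + o(R^2). \qedhere
\end{align*}
\end{proof}

\section{Vanishing of the curvature}

The set $L$ plays no further role. We use only that all geodesics are lines, together with the bound of Proposition \ref{prop_area}.

\begin{proposition}
The Gaussian curvature $K$ of $M$ vanishes identically.
\label{prop_flat}
\end{proposition}

\begin{proof}
Let $\chi$ be a compactly supported $C^1$ function on $M$. The index form of a minimizing geodesic is non-negative, so for every $\gamma \in \cG$,
$$ \int_{\RR} \left[ \langle \nabla \chi, \dot{\gamma} \rangle^2 - K(\gamma) \chi(\gamma)^2 \right] dt \geq 0. $$
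Integrate over $\cG$ and use (\ref{eq_santalo}). Since $\int_{S_x M} \langle \nabla \chi, \xi \rangle^2 d\xi = \pi |\nabla \chi|^2$, we obtain
\begin{equation}
Q(\chi) := \int_M \left( |\nabla \chi|^2 - 2 K \chi^2 \right) dA \geq 0.
\label{eq_Q}
\end{equation}
By approximation, (\ref{eq_Q}) holds for all compactly supported Lipschitz functions. For $N \geq 1$ set
$$ \chi_N = f \circ r, \qquad \text{where} \qquad f(t) = \max \left \{ 1 - \frac{\log(1+t)}{N}, \, 0 \right \}, $$
and let $T = e^N - 1$ be the first zero of $f$. We claim that $Q(\chi_N) \to 0$ as $N \to \infty$.

\medskip In polar coordinates around $0$ we have $dA = J(t,\theta) \, dt \, d\theta$, where for each $\theta$ the function $J$ solves the Jacobi equation $J'' + K J = 0$ with $J(0) = 0$ and $J'(0) = 1$. Both $f^2$ and $(f^2)'$ vanish at $T$, so two integrations by parts give
$$ \int_0^T K f^2 J \, dt = - \int_0^T f^2 J'' \, dt = 1 - \int_0^T (f^2)'' J \, dt. $$
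Integrating in $\theta$, we find that
\begin{equation}
Q(\chi_N) = \int_M W(r) \, dA - 4 \pi,
\label{eq_radial}
\end{equation}
where $W = 0$ on $[T, \infty)$, while on $[0,T)$,
$$ W(t) = f'(t)^2 + 2 (f^2)''(t) = \frac{5 + 4 N f(t)}{N^2 (1+t)^2}. $$
Identity (\ref{eq_radial}) also holds in the Euclidean plane, where it yields
$$ \int_{\RR^2} W(|z|) \, dz = 4 \pi + 2 \pi \int_0^T f'(t)^2 \, t \, dt \leq 4 \pi + \frac{2 \pi}{N}. $$
Given $\eps > 0$, Proposition \ref{prop_area} provides $C$ such that $\area(D(t)) \leq (1 + \eps) \pi t^2 + C$ for all $t$. The function $W$ is non-negative and non-increasing, so for $0 < \lambda < W(0)$ the set $\{ W(r) > \lambda \}$ is a disc $D(t)$. Integrating the area bound with respect to $\lambda$,
$$ \int_M W(r) \, dA \leq (1 + \eps) \int_{\RR^2} W(|z|) \, dz + C \, W(0) \leq (1 + \eps) \left( 4 \pi + \frac{2 \pi}{N} \right) + \frac{9C}{N}. $$
By (\ref{eq_radial}), $\limsup_N Q(\chi_N) \leq 4 \pi \eps$, and the claim is proved.

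\medskip Now let $\psi$ be any compactly supported $C^1$ function. The Cauchy--Schwarz inequality for the non-negative quadratic form $Q$ gives
$$ \left( \int_M \left( \langle \nabla \chi_N, \nabla \psi \rangle - 2 K \chi_N \psi \right) dA \right)^2 \leq Q(\chi_N) \, Q(\psi) \xrightarrow{N \to \infty} 0. $$
But $|\nabla \chi_N| \leq 1/N$ and $\chi_N \to 1$ locally uniformly. Hence $\int_M K \psi \, dA = 0$ for every $\psi$, and $K \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The surface $M$ is complete, it is simply connected by Theorem \ref{thm_diffeo}, and it is flat by Proposition \ref{prop_flat}. It is therefore isometric to the Euclidean plane.
\end{proof}

\end{document}
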